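\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vl}{\vec{l}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{demo}{\noindent{\it Proof.--} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Topological Resonances on Quantum Graphs:\\ a Short Proof of the Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a metric graph made of a compact part $\Gamma$ and finitely many half-lines, and equip it with the Kirchhoff Laplacian (see \cite{BK13}). By a theorem of Davies and Pushnitski \cite{DP11}, its resonances lie in a horizontal strip, and the number of those of modulus at most $K$ is a linear function of $K$ up to a bounded error.

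Gnutzmann, Schanz and Smilansky \cite{GSS13} found that the cycles of $G$ produce resonances very near the real axis. Colin de Verdi\`ere and Truc \cite{CT18} turned this into a dichotomy. Trees with at most one vertex of degree one have a strip free of resonances. For every other graph, with rationally independent lengths, the resonances within $\eps$ of the axis have density at least $C\eps^{d(G)/2}$, and the exponent $d(G)$ obeys several combinatorial bounds.

The aim of this note is a shorter and self-contained proof of these results. Three steps of \cite{CT18} are replaced.
\begin{itemize}
\item The density is estimated there by showing that a variety of resonances is smooth, computing its tangent space and integrating the Barra--Gaspard measure \cite{BG00,CdV15} over it. We use the sum of the zeros of a holomorphic function in a disc, and Weyl's theorem for an open set. Multiplicities play no role.
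\item The bound $d(G)\geq 1$ rests there on the genericity theorem of Berkolaiko and Liu \cite{BL17}, which is proved by a long induction with graph surgery. Alon \cite{Al24} later approached genericity through the irreducibility theorem of Kurasov and Sarnak. We need neither: we evaluate the resultant of two quadratic polynomials at one point.
\item The upper bounds for $d(G)$ are obtained there from degenerate perturbation theory and a variation formula for eigenfunctions, with a separate treatment of circles. We start from one explicit metric, prescribe the eigenfunction and read off the lengths. This also removes the exceptional vertex allowed in \cite{CT18}.
\end{itemize}

The plan of the counting argument (quadratic vanishing, then equidistribution), the states carried by a cycle or a path, and the ideas for trees and for the case $V_0=V$ come from \cite{CdV15,CT18}. Other borrowings are indicated where they occur. Our notation, and the numbering of quoted statements, are those of the arXiv version of \cite{CT18}.

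\section{Main results}

Let $\Gamma=(V,E)$ be a finite connected graph with $n\geq 1$ edges; loops and multiple edges are allowed. The graph $G$ is obtained by attaching $n_v\geq 0$ half-lines (leads) to each vertex $v$, and we suppose that $V_0:=\{v~|~n_v>0\}$ is not empty. Degrees are taken in $G$, a loop counting twice. As in \cite{CT18}, vertices of degree two are erased, so that
\[ \deg v\neq 2 \quad\hbox{for all } v\in V~.\]
A {\it leaf} is a vertex of degree one; no vertex of $V_0$ is a leaf. The edges have positive lengths $\vl=(l_e)_{e\in E}$, with sum $|L|$. We call $\vl$ {\it irrational} if the $l_e$ are linearly independent over $\Z$.

A function satisfies the Kirchhoff conditions if it is continuous and its outgoing derivatives add up to zero at each vertex. A complex number $k=\sigma+i\tau\neq 0$ is a {\it resonance} if $u''+k^2u=0$ has a non zero solution on $G$ which satisfies these conditions and is a multiple of $e^{ikx}$ on each lead (see \cite{EL07} for equivalent definitions). The value $k=0$, where constants are always solutions, is left out.

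The graph $G$ is of {\it type I} if it is a tree with at most one leaf, and of {\it type II} otherwise. Let $h(G)$ be the infimum of $-\tau|L|$ over all lengths and all resonances.

\begin{theo}[{\cite[Theorem 1.1]{CT18}}]\label{theo:I}
If $G$ is of type I, then $0<h(G)<\infty$.
\end{theo}

The second result needs three definitions. Let $T^E:=\{z\in\C^E~|~|z_e|=1 \hbox{ for all } e\}$.

\begin{defi}
A {\rm trapped state} for the lengths $\vl$ is a solution of $u''+u=0$ on $\Gamma$ which satisfies the Kirchhoff conditions of $\Gamma$ and vanishes on $V_0$. Let $W_G$ (resp.\ $W_G^o$) be the set of points $e^{i\vl}\in T^E$ for which the space of trapped states has dimension at least one (resp.\ exactly one). We put
\[ d(G):=n-1-\dim W_G^o~.\]
\end{defi}
Both sets are semi-algebraic (Corollary \ref{coro:R}). The facts on dimension that we use are listed in Appendix \ref{app}.

\begin{defi}
For $\eps>0$,
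\[ N_{G,\vl}(\eps):=\liminf_{K\to+\infty}\frac1K\,\#\{\hbox{resonances }\sigma+i\tau~|~0\leq\sigma\leq K,~-\eps\leq\tau\leq 0\}~.\]
\end{defi}

\begin{defi}
The number $g(G)$ is the least number of edges of a simple cycle or of a path between two leaves. It is finite exactly when $G$ is of type II.
\end{defi}

\begin{theo}[{cf.\ \cite[Theorem 1.3]{CT18}}]\label{theo:II}
Let $G$ be of type II. Then $W_G^o$ is not empty, and the following holds.
\begin{enumerate}
\item For each irrational $\vl$ there are $C,\eps_0>0$ such that
\[ N_{G,\vl}(\eps)\geq C\eps^{d(G)/2}\quad\hbox{for } 0<\eps\leq\eps_0~.\]
\item The exponent satisfies:
\begin{enumerate}
\item $d(G)\geq 1$ if and only if $\Gamma$ has no loop;
\item $d(G)\leq g(G)-1$;
\item $d(G)\leq \#V_0$ if $V_0$ is contained in a simple cycle;
\item $d(G)=1$ if $\#V_0=1$ and $\Gamma$ is 2-connected (that is, $\Gamma$ has no loop and any two vertices lie on a simple cycle);
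\item $d(G)=g(G)-1$ if $V_0=V$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{rem}
Part 2 differs from \cite{CT18} in two ways. There, (c) and (d) require $V_0$ to avoid a possible exceptional vertex; we see that there is none. Also, $d(G)\geq 1$ is asserted there as soon as some vertex of $V_0$ carries no loop. This contradicts (b) if there is a loop elsewhere (Section \ref{sec:lasso}). Statement (a) covers every case in which the inequality is true.
\end{rem}

\section{The equation for resonances}

We use the scattering description of Kottos and Smilansky (\cite{KS03}, \cite[Section 5.4]{BK13}). Each edge $e$ gives two oriented {\it bonds} $b,\bar b$. We denote the origin of $b$ by $o(b)$, and write $l_b=l_e$, $z_b=z_e$. Let $k\neq0$ and $z=e^{ik\vl}$. A solution of $u''+k^2u=0$ on the edges is given by a unique vector $a=(a_b)\in\C^{2n}$: along $b$,
\[ u(x)=a_be^{ikx}+c_be^{-ikx},\qquad c_b:=z_b\,a_{\bar b}~.\]
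If $u=u_ve^{ikx}$ on the leads at $v$, the Kirchhoff conditions with value $u_v$ at $v$ read
\[ a_b+c_b=u_v \ \hbox{ when } o(b)=v,\qquad \sum_{o(b)=v}(a_b-c_b)+n_vu_v=0~.\]
They are equivalent to $a=S(z)a$, where
\[ (S(z)a)_b:=u_{o(b)}-c_b,\qquad u_v:=\frac{2}{\deg v}\sum_{o(b)=v}c_b~.\]
These formulas define a matrix $S(z)$ for every $z\in\C^E$. Put
\[ \cR_G(z):=\det({\rm Id}-S(z))~.\]
The resonances are the solutions $k\neq 0$ of $\cR_G(e^{ik\vl})=0$.

The column $b$ of $S(z)$ is $z_b$ times a constant vector, so $\cR_G$ is a polynomial of degree at most two in each $z_e$. If $e$ joins two distinct vertices $v,w$ and all the variables but $z_e$ are zero, only a $2\times2$ determinant remains:
\begin{equation}\label{equ:edge}
\cR_G(z_e,0)=1-r_vr_wz_e^2,\qquad r_v:=\frac{2}{\deg v}-1\neq 0~.
\end{equation}

\begin{prop}\label{prop:flux}
Suppose that $|z_e|\leq1$ for all $e$ and that $a=S(z)a$. Then $u_v=0$ for $v\in V_0$, and $a_b=0$ whenever $|z_b|<1$.
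\end{prop}
\begin{demo}
There are $\deg v-n_v$ bonds with origin $v$. Expanding $|a_b|^2=|u_v-c_b|^2$ and using the definition of $u_v$, we get
$\sum_{o(b)=v}|a_b|^2=\sum_{o(b)=v}|c_b|^2-n_v|u_v|^2$. The sum over $v$ is
\[ \sum_b(1-|z_b|^2)|a_b|^2+\sum_v n_v|u_v|^2=0~,\]
and no term is negative.
\end{demo}

\begin{coro}\label{coro:R}
The polynomial $\cR_G$ has no zero with $|z_e|<1$ for all $e$, and its zero set on $T^E$ is $W_G$. The set $W_G^o$ is semi-algebraic and open in $W_G$.
\end{coro}
\begin{demo}
The first claim is immediate. For $k=1$ and $z=e^{i\vl}$, the proposition identifies $\ker({\rm Id}-S(z))$ with the space of trapped states, extended by zero to the leads. So $W_G$ is defined in $T^E$ by $\cR_G=0$, and $W_G^o$ is the part of it where some minor of size $2n-1$ of ${\rm Id}-S(z)$ is not zero.
\end{demo}

\section{Type I: the gap for trees}

\begin{lemm}\label{lemm:supp}
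For any $G$, the support of a non zero trapped state $u$ contains a simple cycle or a path between two leaves.
\end{lemm}
\begin{demo}
Let $X$ be the subgraph formed by the edges where $u\not\equiv0$. Suppose that $v$ has degree one in $X$, and let $e$ be its edge in $X$. The Kirchhoff condition gives $u'(v)=0$ along $e$, hence $u(v)\neq0$. So $v$ carries no lead and no edge outside $X$: it is a leaf of $G$. If $X$ has no cycle, each of its components has at least two such vertices.
\end{demo}

Theorem \ref{theo:I} follows.

\medskip
\begin{demo}
By Lemma \ref{lemm:supp}, $W_G$ is empty, so $\cR_G$ has no zero on the compact set $T^E$. Hence, for some $h>0$, it has no zero with $1\leq|z_e|<e^h$ for all $e$. A resonance has $\tau\leq0$ by Corollary \ref{coro:R}, so that $1\leq|e^{ikl_e}|\leq e^{-\tau|L|}$. Therefore $-\tau|L|\geq h$.

For finiteness we need one resonance. Give the length $1$ to an edge $vw$ and the length $3$ to the others. By (\ref{equ:edge}), $\cR_G(e^{ik\vl})$ is a polynomial $1-r_vr_w\zeta^2+O(\zeta^3)$ in $\zeta=e^{ik}$, and it has a non zero root.
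\end{demo}

\section{Type II: resonances near the real axis}

We prove part 1 of Theorem \ref{theo:II}; the fact that $W_G^o\neq\emptyset$ is shown independently in Lemma \ref{lemm:base}. Fix $\vl$, write $d=d(G)$, and put
\[ F_\alpha(k):=\cR_G\big(e^{i(\alpha+k\vl)}\big),\qquad \alpha\in\R^E,~k\in\C~.\]
By Corollary \ref{coro:R}, the entire function $F_\alpha$ has no zero in $\Im k>0$, and $F_\alpha(0)=0$ when $e^{i\alpha}\in W_G$. Nothing else about the graph is used in this section. Thus we treat $\cR_G$ as a stable polynomial, in the spirit of \cite{KS20}; see \cite{BKPS21} for the local theory of such polynomials. Summing a cluster of roots to get a smooth function is a classical device \cite[Chapter II]{Ka66}.

\subsection{A local estimate}

\begin{prop}\label{prop:local}
There is $C_1>0$ such that, for all small $\eps>0$, some open set $\Omega_\eps\subset\R^E/2\pi\Z^E$ of volume at least $C_1\eps^{d/2}$ has the following property: for $\alpha\in\Omega_\eps$, the function $F_\alpha$ has a zero $\kappa$ with $|\kappa|<1$ and $-\eps<\Im\kappa\leq0$.
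\end{prop}
\begin{demo}
Take a submanifold $M\subset\R^E$ of dimension $n-1-d$ with $e^{iM}\subset W_G$. Choose $\alpha_0\in M$ for which the order $m\geq1$ of the zero of $F_{\alpha_0}$ at $k=0$ is as small as possible. Choose a closed disc $D$ centred at $0$, of radius less than $1$, containing no other zero of $F_{\alpha_0}$. By Rouch\'e's theorem, for $\alpha$ in a small open ball $B$ around $\alpha_0$, the function $F_\alpha$ has exactly $m$ zeros in $D$, with multiplicity, and none on $\partial D$. Their sum
\[ s(\alpha)=\frac1{2\pi i}\int_{\partial D}k\,\frac{F_\alpha'(k)}{F_\alpha(k)}\,dk \]
is smooth on $B$, and has three properties.
\begin{enumerate}
\item[(i)] $\Im s\leq0$, since no zero lies above the real axis.
\item[(ii)] $s=0$ on $M\cap B$, since there all $m$ zeros are at the origin, by minimality of $m$.
\item[(iii)] The derivative of $s$ in the direction $\vl$ is $-m$, since $F_{\alpha+t\vl}(k)=F_\alpha(k+t)$.
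\end{enumerate}
By (ii) and (iii), $\vl$ is not tangent to $M$ at $\alpha_0$. So the points $\alpha+t\vl$, with $\alpha\in M$ near $\alpha_0$ and $t$ real and small, form a submanifold $M'$ of codimension $d$, on which $\Im s=0$. By (i) these points are maxima of $\Im s$, hence critical points. In local coordinates $(x,y)\in\R^{n-d}\times\R^d$ with $M'=\{y=0\}$, Taylor's formula gives $\Im s=O(|y|^2)$. The open set
\[ \Omega_\eps:=\{\alpha\in B~|~\Im s(\alpha)>-\eps\} \]
therefore has volume at least $C_1\eps^{d/2}$, and it injects into the torus because $B$ is small. Finally, every zero $\kappa\in D$ of $F_\alpha$ satisfies $\Im s(\alpha)\leq\Im\kappa\leq0$.
\end{demo}

\subsection{The lower bound for $N_{G,\vl}(\eps)$}

Let $\vl$ be irrational. By Weyl's theorem \cite{We16}, the line $\sigma\mapsto\sigma\vl$ is equidistributed in $\R^E/2\pi\Z^E$. As $\Omega_\eps$ is open, the set
$I_K:=\{\sigma\in[1,K-1]~|~\sigma\vl\in\Omega_\eps\}$ has measure at least $\big((2\pi)^{-n}{\rm vol}\,\Omega_\eps-o(1)\big)K$.

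For $\sigma\in I_K$, Proposition \ref{prop:local} with $\alpha=\sigma\vl$ gives a resonance $\sigma+\kappa$ in the rectangle $[0,K]+i[-\eps,0]$, at distance less than $1$ from $\sigma$. Each resonance arises in this way from a set of $\sigma$ of measure at most $2$. Hence
\[ N_{G,\vl}(\eps)\geq\frac{{\rm vol}\,\Omega_\eps}{2(2\pi)^n}\geq\frac{C_1}{2(2\pi)^n}\,\eps^{d/2}~,\]
even if resonances are counted without multiplicity. \hfill$\square$

\section{Bounds for $d(G)$}

\subsection{The case $V_0=V$}

Here $G$ has no leaf, so by Lemma \ref{lemm:supp} the support of a non zero trapped state contains a simple cycle. The state vanishes at both ends of each edge $e$ of this cycle, which forces $e^{il_e}=\pm1$. Thus every point of $W_G$ has at least $g(G)$ coordinates equal to $\pm1$, and
\begin{equation}\label{equ:all}
\dim W_G\leq n-g(G)\qquad\hbox{if } V_0=V~.
\end{equation}

\subsection{The bound $d(G)\geq1$}

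Adding leads at a vertex of $V_0$ changes $\cR_G$ but not $W_G$. This gives a second equation for $W_G$.

\begin{prop}\label{prop:lower}
If $\Gamma$ has no loop, then $\dim W_G\leq n-2$.
\end{prop}
\begin{demo}
We argue by induction on $\#(V\setminus V_0)$. If $V_0=V$, apply (\ref{equ:all}) with $g(G)\geq2$. Otherwise some edge $e$ joins a vertex $v\in V_0$ to a vertex $w\notin V_0$. Write $z=(z_e,z')$. Let $G_v$ and $G_w$ be obtained from $G$ by adding two leads at $v$ and at $w$ respectively; this creates no vertex of degree two.

Let $\rho(z')$ be the resultant of $\cR_G$ and $\cR_{G_v}$, regarded as polynomials of formal degree two in $z_e$. Since $W_{G_v}=W_G$, we have $\rho(z')=0$ for all $z\in W_G$. At $z'=0$ the two polynomials are given by (\ref{equ:edge}), with two different non zero values of $r_vr_w$. They have degree two and no common root, so $\rho(0)\neq0$. Hence the zero set $Z$ of the polynomial $\rho$ in $T^{E\setminus\{e\}}$ has dimension at most $n-2$.

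The points $z\in W_G$ with $\cR_G(\cdot,z')\not\equiv0$ project into $Z$, with at most two points in each fibre. They form a semi-algebraic set of dimension at most $n-2$.

At any other point $z\in W_G$ we have $\cR_G(0,z')=0$. Take $a\neq0$ with $S(0,z')a=a$. By Proposition \ref{prop:flux}, $a$ vanishes on both bonds of $e$, so $S(z)a=a$ as well. The corresponding trapped state vanishes on $e$, and in particular at $w$. Thus $z\in W_{G_w}$, and $\dim W_{G_w}\leq n-2$ by induction.
\end{demo}

\subsection{The bound $d(G)\leq g(G)-1$}

Suppose that $u''+u=0$ along a bond $b$ from $v$ to $w$, and that $\sin l_b\neq0$. Then $u$ is determined on $b$ by $u(v)$ and $u(w)$, which are arbitrary, and its outgoing derivative at $v$ is
\begin{equation}\label{equ:der}
\frac{u(w)-u(v)\cos l_b}{\sin l_b}~.
\end{equation}
For equal lengths, this turns the Kirchhoff condition into a mean value property, as in \cite{vB85}. Fix $\theta\in(0,\pi)$ with $\cos\theta$ transcendental. Since $\cos\theta$ is not an eigenvalue of any rational matrix, we have:
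\begin{quote}
$(*)$ if $f_1,\dots,f_p$ are numbers such that each $f_i\cos\theta$ is a rational linear combination of $f_1,\dots,f_p$, then they are all zero.
\end{quote}

Let $\gamma$ be a simple cycle or a path between two leaves. Such a path has at least two edges, since $G$ is connected and has a lead. Define lengths $\vl_0$ as follows. The edges outside $\gamma$ have length $\theta$. The edges of $\gamma$ have length $2\pi$, except that the two end edges of a path have length $\pi/2$. Let $V'$ be $V$ without the two ends of $\gamma$ if $\gamma$ is a path, and $V'=V$ otherwise. Let $x$ be the signed arc length along $\gamma$ from one of its vertices in $V'$, and put $u_0=\sin x$ on $\gamma$ and $u_0=0$ elsewhere. This is a trapped state, and it remains one when the lengths outside $\gamma$ are changed.

\begin{lemm}\label{lemm:base}
Every trapped state $u$ for $\vl_0$ is a multiple of $u_0$. Hence $e^{i\vl_0}\in W_G^o$.
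\end{lemm}
\begin{demo}
We apply $(*)$ to the values of $u$ on $V'$. At a vertex $v$ outside $\gamma$, the Kirchhoff condition and (\ref{equ:der}) say that $u(v)\cos\theta$ is the mean of $u$ over the ends of the bonds leaving $v$.

By periodicity, $u$ has the same value $c$ at all the vertices of $\gamma$ in $V'$. If $\gamma$ is a path, then $c=0$, because $u'$ vanishes at the leaves and the end edges have length $\pi/2$. If $\gamma=\Gamma$, then $c=0$ because $V_0\neq\emptyset$. In the remaining case, add the Kirchhoff conditions at the vertices of the cycle $\gamma$. Each edge of $\gamma$ contributes $u'(0)-u'(2\pi)=0$. So $c\cos\theta$ is the mean of $u$ over the ends of the other bonds starting on $\gamma$, of which there is at least one.

By $(*)$, $u$ vanishes on $V'$, hence on all edges outside $\gamma$. It is then $C^1$ along $\gamma$ and zero at $x=0$, so it is a multiple of $\sin x$.
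\end{demo}

By Corollary \ref{coro:R}, the sets $W_G^o$ and $W_G$ coincide near $e^{i\vl_0}$. Take $\gamma$ with $g(G)$ edges and vary the other lengths freely. We get
\begin{equation}\label{equ:girth}
\dim W_G^o\geq n-g(G)~.
\end{equation}

\subsection{The bound $d(G)\leq\#V_0$}

\begin{prop}\label{prop:upper}
If $V_0$ lies on a simple cycle $\gamma$, then $\dim W_G^o\geq n-1-\#V_0$.
\end{prop}
\begin{demo}
If $V_0$ contains every vertex of $\gamma$, use (\ref{equ:girth}). Otherwise fix a vertex $v_*\notin V_0$ of $\gamma$, and orient $\gamma$. We take as parameters a vector $f\in\R^V$ near $0$ which vanishes on $V_0$, amplitudes $A_e$ near $1$ for the edges of $\gamma$, and lengths $l_e$ near $\theta$ for the other edges. This makes $\#V-\#V_0+n$ parameters.

On an edge $e$ of $\gamma$, going from $v$ to $w$, put
\[ u(x)=A_e\sin\Big(x+\arcsin\frac{f_v}{A_e}\Big),\qquad l_e=2\pi+\arcsin\frac{f_w}{A_e}-\arcsin\frac{f_v}{A_e}~.\]
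On the other edges, let $u$ solve $u''+u=0$ with end values given by $f$. Then $u$ is continuous and equals $f$ on $V$. The sum of its outgoing derivatives at $v$ is
\[ \Phi_v=\sqrt{A_{v+}^2-f_v^2}-\sqrt{A_{v-}^2-f_v^2}+\sum_{b:\,v\to w}\frac{f_w-f_v\cos l_b}{\sin l_b}~.\]
Here the sum is over the bonds outside $\gamma$ with origin $v$. The square roots occur only if $v$ is on $\gamma$, and $v+$, $v-$ are the edges of $\gamma$ leaving and entering $v$. So $u$ is a trapped state exactly when $\Phi=(\Phi_v)_{v\in V}$ vanishes. This holds at the base point $f=0$, $A_e=1$, $l_e=\theta$, which gives $\vl_0$ and $u_0$.

We claim that $\Phi$ is a submersion there. Suppose that $\sum_v\varphi_v\,d\Phi_v=0$. The coefficients of the $dA_e$ show that $\varphi$ is constant on $\gamma$. For $v\notin V_0$, the coefficient of $df_v$ gives
\[ \sum_{b:\,v\to w}(\varphi_w-\varphi_v\cos\theta)=0~.\]
This sum is not empty, even if $v$ is on $\gamma$, because $\deg v\neq2$. So $\varphi_v\cos\theta$ is a mean of values of $\varphi$. The same is true for $v\in V_0$, since then $\varphi_v=\varphi_{v_*}$. By $(*)$, $\varphi=0$, which proves the claim.

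Near the base point, $\Phi^{-1}(0)$ is therefore a manifold of dimension $n-\#V_0$. It is invariant under the scaling of $(f,A)$, so imposing $A_e=1$ on one edge of $\gamma$ leaves a manifold of dimension $n-1-\#V_0$. The smooth map given by $e^{i\vl}$ sends it into $W_G$ near $e^{i\vl_0}$, hence into $W_G^o$. This map is injective, because on $W_G^o$ the lengths determine $u$ up to a factor, and we have fixed the factor. Fact 2 of Appendix \ref{app} concludes the proof.
\end{demo}

\subsection{End of the proof of Theorem \ref{theo:II}}

Statement (b) is (\ref{equ:girth}), and with (\ref{equ:all}) it gives (e). If $\Gamma$ has no loop, then $d(G)\geq1$ by Proposition \ref{prop:lower}; if it has one, then $g(G)=1$ and $d(G)\leq0$ by (b). This proves (a). Statement (c) is Proposition \ref{prop:upper}, and (d) follows from (a) and (c). \hfill$\square$

\section{Examples}

\subsection{A loop away from the leads}\label{sec:lasso}

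Let $\Gamma$ consist of a loop at $v$ and an edge $vw$, and attach two leads at $w$. A trapped state has $u(w)=u'(w)=0$, so it is supported on the loop. Thus $W_G^o$ is the circle on which the coordinate of the loop equals $1$. We get $d(G)=0$, although the only vertex of $V_0$ carries no loop.

\subsection{A tetrahedron with a tail}

For the tetrahedron with one lead at a vertex $v$, statement (d) gives $d(G)=1$. Add a new vertex $w$, an edge $vw$ and two leads at $w$. Trapped states vanish on the new edge, whose length is free, so $d(G)$ is still $1$. Now $g(G)-1=\#V_0=2$. The formula $d(G)=\min(g(G)-1,\#V_0)$ conjectured in \cite{CT18} therefore needs a further hypothesis on the graph.

\section{Open questions}

Our argument gives no upper bound for $N_{G,\vl}(\eps)$, so it does not decide the conjecture $N_{G,\vl}(\eps)\sim C\eps^{d(G)/2}$ of \cite{CT18}. It also leaves open whether $d(G)\leq\#V_0$ holds when $V_0$ is not contained in a cycle.

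\appendix
\section{Dimension of semi-algebraic sets}\label{app}

A semi-algebraic set is a finite union of sets defined by finitely many real polynomial equations and inequalities. We put $\dim\emptyset=-\infty$, and use the following facts.
\begin{enumerate}
\item The dimension of a semi-algebraic set is the largest dimension of a smooth submanifold contained in it. The dimension of a finite union of such sets is the largest of their dimensions. See \cite[Sections 2.8 and 2.9]{BCR98}.
\item If a smooth map with finite fibres sends a non empty manifold of dimension $p$ into a semi-algebraic set $X$, then $\dim X\geq p$. Indeed, near a point of maximal rank the rank is constant, and it equals $p$ because the fibres are finite.
\item The zero set of a non zero complex polynomial on the unit torus of $\C^p$ has empty interior, so its dimension is less than $p$.
\end{enumerate}

\end{document}
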